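\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\FX}{\mathfrak{X}}

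\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Non-algebraic deformations of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that small deformations of smooth complete toric varieties
need not be algebraic. There is a smooth complete toric threefold
with arbitrarily small deformations on which every meromorphic
function is constant, and in each dimension $n \ge 3$ all algebraic
dimensions from $0$ to $n$ occur. The same threefold has
non-algebraizable formal deformations over every complete discrete
valuation ring. No presentation of it as a good quotient allows all
its deformations to be obtained from invariant deformations of an
algebra.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complete toric variety $X$ is glued from affine spaces by
monomial maps, and we deform it by perturbing the gluing. If $X$ is
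projective the result is again algebraic. Since $H^2(X,\CO_X)=0$, an
ample line bundle extends to every small deformation. Moreover all
infinitesimal deformations of $X$ come from deforming the equations
of a suitable affine cone (\cite{Kle}, \cite[Corollary 6.2]{CK}).
From dimension three on, a complete fan need not be projective. Are
the deformations still algebraic?

What is known suggests that they are. Ilten described the first order
deformations of any smooth complete toric variety (\cite{Ilt}). Ilten
and Vollmert showed that they are spanned by the tangent vectors of
explicit algebraic families (\cite[Theorem 6.5]{IV}, see also
\cite{Mav}). The obstructions to combining these families, and then
the whole functor $\Def_X$, were expressed in terms of the fan in
\cite{IT} and \cite{IR}. Projectivity plays no role in these results.
It is also absent from the general comparison theorems of
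Christophersen and Kleppe in \cite{CK}, where the affine cone is
replaced by any affine scheme having $X$ as a good quotient of an
open subset.

In this paper we show that the answer is nevertheless no, and we
determine which algebraic dimensions can occur. Our main result is
Theorem \ref{zero}. It gives a smooth complete toric threefold with
$16$ rays and a deformation of it over a $6$-dimensional ball whose
very general fibre has \emph{no non-constant meromorphic functions}.
Such a fibre contains exactly eleven irreducible surfaces. In Theorem
\ref{all} we show that for all $n \ge 3$ and $0 \le a \le n$ some
smooth complete toric $n$-fold has arbitrarily small deformations of
algebraic dimension $a$. When $a<n$ our examples are not even
bimeromorphic to K\"ahler manifolds. The bound $n \ge 3$ is sharp,
since complete toric curves and surfaces are projective.

The fans are twisted antiprisms over a hexagon, see Definition
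\ref{fans}. The twist makes six of the invariant divisors into a
cycle $D$ in which each double curve has self-intersection $+1$ on
one side and $-1$ on the other. The normal bundle of $D$ has no
cohomology, so $D$ persists in every small deformation. Its
components do not. Each double curve is smoothed by a homogeneous
first order deformation of $X$, which by itself is tangent to one of
the algebraic families above. When we smooth all six at once, $D$
becomes a surface with first Betti number $1$. Restricting to this
surface, and to an elliptic curve on it, controls the meromorphic
functions of the threefold.

That Moishezon manifolds can have small deformations of algebraic
dimension zero was discovered by Campana (\cite{Cam}) and by LeBrun
and Poon (\cite{LP}), using twistor spaces. The new point here is
that it happens for toric varieties. Toric degenerations of Inoue
surfaces go back to Oda (\cite{Oda}), and smoothings of non-normal
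rational surfaces to surfaces of class VII were studied by Nakamura
(\cite{Nak1}, \cite{Nak2}); see \cite{IOPR} for higher dimensions.
Fujiki and Pontecorvo carried out such smoothings inside singular
twistor spaces (\cite{FP}). In our construction the ambient space is
smooth and algebraic from the start. To reach algebraic dimension two
we use a pencil whose base curve has torsion normal bundle, an idea
taken from Campana and Kreu{\ss}ler (\cite{CaKr}).

We end with two applications to algebraic deformation theory. Our
threefolds have non-algebraizable formal deformations over every
complete discrete valuation ring, for instance over $\ZZ_p$ (Theorem
\ref{formal}). For the threefold of Theorem \ref{zero} the comparison
morphism $\Def_S^G \to \Def_X$ of \cite{CK} is not smooth for
\emph{any} choice of the group $G$ and the algebra $S$ (Theorem
\ref{nocomparison}). Thus the failure of the hypotheses in those
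comparison theorems cannot always be repaired by changing the
presentation, even for smooth toric varieties.

We work over $\CC$, except that Sections \ref{fansec} and
\ref{firstsec} are valid over any field $k$, which we use in Section
\ref{formalsec}. Our notation for toric varieties is that of
\cite{CLS}. \emph{Very general} means outside a countable union of
proper closed analytic subsets.

\section{Preliminaries}

\subsection{Algebraic dimension} \label{algdim}

Let $M$ be a connected compact complex manifold. Its \emph{algebraic
dimension} $a(M)$ is the transcendence degree of its field of
meromorphic functions. Every meromorphic function is a ratio of two
sections of a line bundle, so $a(M)=0$ if and only if
$h^0(M,L) \le 1$ for all line bundles $L$. We have
$a(M \times \PP^m)=a(M)+m$, and a product of manifolds of algebraic
dimension zero has algebraic dimension zero. If $Y \subseteq M$ is a
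connected closed submanifold then
\begin{equation}\label{ueno}
a(M) \le a(Y) + \codim Y \, .
\end{equation}
See \cite[\S 3]{Uen} for these facts. If $M$ is bimeromorphic to a
K\"ahler manifold then $Y$ lies in Fujiki's class $\mathcal{C}$
(\cite{Fuj}), and in particular $b_1(Y)$ is even.

\subsection{Logarithmic deformations} \label{logdef}

Let $B$ be a simple normal crossing divisor on a smooth complete
variety $X$. A \emph{logarithmic deformation} of $(X,B)$ is a locally
trivial deformation of the pair. Let $\Theta_X(-\log B)$ be the sheaf
of vector fields tangent to $B$. The obstructions to lifting a
logarithmic deformation along a small extension of Artin rings lie in
$H^2(X,\Theta_X(-\log B))$, and $H^1(X,\Theta_X(-\log B))$ acts
transitively on the liftings by changing the gluing. Over $\CC$ we
use the following version of Kuranishi's theorem.

\begin{theorem}[\cite{Kaw}] \label{kuranishi}
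If $H^2(X,\Theta_X(-\log B))=0$ then there is a logarithmic
deformation $(\CX,\CB) \to \Delta$ of $(X,B)$ over a ball whose
Kodaira--Spencer map $T_0\Delta \to H^1(X,\Theta_X(-\log B))$ is an
isomorphism. Every germ of a logarithmic deformation is induced from
it.
\end{theorem}

We write $X_t$ and $B_t$ for the fibres and shrink $\Delta$ whenever
necessary. If $X$ is toric then $H^i(X,\CO_X)=0$ for $i>0$. By
semicontinuity, and because $\Delta$ is Stein, the same holds for
$X_t$ and $\CX$. The exponential sequence therefore gives
isomorphisms
\begin{equation}\label{pic}
\Pic X \simeq \Pic \CX \simeq \Pic X_t \, ,
\end{equation}
all three groups being equal to $H^2(X,\ZZ)$. We use the same letter
for corresponding line bundles.

\subsection{Two lemmas on surfaces}

By a \emph{cycle} of curves we mean a simple normal crossing union of
smooth rational curves whose dual graph is a circle.

\begin{lemma}\label{nocycle}
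Let $Y$ be a smooth connected projective surface over an
algebraically closed field. If $\chi(\CO_Y)=0$ and $-K_Y$ is linearly
equivalent to a non-zero effective divisor, then $Y$ contains no
cycle of curves.
\end{lemma}

\begin{proof}
All plurigenera vanish, so $Y$ is birationally ruled (\cite{Mum}).
The base of the ruling has genus $1-\chi(\CO_Y)=1$. Thus the ruling
is a morphism and every rational curve lies in a fibre. The fibres
arise from $\PP^1$ by blowing up points of the surface, so their dual
graphs are trees.
\end{proof}

\begin{lemma}\label{inoue}
Let $Y$ be a smooth connected compact complex surface with
$\chi(\CO_Y)=0$. Assume $-K_Y \sim E+\Gamma$, where
$\Gamma=\Gamma_1+\dots+\Gamma_b$ is a cycle of $b \ge 3$ curves of
self-intersection $-2$, and $E$ is a smooth elliptic curve disjoint
from $\Gamma$ with $E^2=-b$. Then
\begin{enumerate}
\item $b_1(Y)=1$
\item $E$ meets no other irreducible curve on $Y$
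\item $a(Y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p_g(Y)=0$ and so $h^1(\CO_Y)=1$. By \cite[IV.2]{BHPV} either
$b_1=1$, or $b_1=2$ and $b^+=1$. In the second case, since $p_g=0$,
there is a line bundle with positive self-intersection. Then $Y$ is
projective by \cite[IV.6]{BHPV}, contradicting Lemma \ref{nocycle}.
This proves (i).

Since $b_1=1$ the Euler number of $Y$ equals $b_2$, and Noether's
formula gives $b_2=-K_Y^2=b$. The curves
$E,\Gamma_1,\dots,\Gamma_{b-1}$ have a negative definite intersection
matrix, so they form a basis of $H^2(Y,\QQ)$. The class of $\Gamma$
is orthogonal to all of them and is therefore zero. Let $A$ be an
irreducible curve not contained in $E \cup \Gamma$ and set
$d=A \cdot E \ge 0$. The numbers $A \cdot \Gamma_i$ are non-negative
with sum zero, so they vanish. Thus $A=-\frac{d}{b}E$ in
$H^2(Y,\QQ)$ and adjunction yields
$$-2 \le A^2+K_Y \cdot A=-\frac{d^2}{b}-d \, .$$
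It follows that $d \le 1$, and $d=1$ is impossible because $A^2$ is
an integer. This proves (ii).

If $a(Y)=2$ then $Y$ is projective, which we have excluded. If
$a(Y)=1$ then $Y$ has an elliptic fibration with connected fibres
such that every irreducible curve lies in a fibre
(\cite[VI.5]{BHPV}). By (ii) the fibre containing $E$ would be a
multiple of $E$, contradicting $E^2<0$.
\end{proof}

\begin{remark}
The proof shows that $Y$ contains no $(-1)$-curve, so it is a
parabolic Inoue surface by \cite{Nak1}. We will not need this.
\end{remark}

\section{Twisted hexagonal fans} \label{fansec}

\subsection{Definitions}

Indices $j$ are taken in $\ZZ/6$. Let $u_0,\dots,u_5 \in \ZZ^2$ be
$$(1,0),\ (1,1),\ (0,1),\ (-1,0),\ (-1,-1),\ (0,-1) \, .$$
These are the rays of the del Pezzo surface of degree $6$, and
$u_{j-1}+u_{j+1}=u_j$. Given heights $h_j \in \ZZ$ set
$c_j=h_{j-1}+h_{j+1}-h_j$ and $b=\sum c_j$. We consider the following
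two cases.
\begin{equation}\label{cases}
\begin{array}{c|c|c}
b & (h_0,\dots,h_5) & (c_0,\dots,c_5) \\ \hline
6 & (1,1,1,1,1,1) & (1,1,1,1,1,1) \\
8 & (1,1,1,1,2,2) & (2,1,1,2,1,1)
\end{array}
\end{equation}
In $N=\ZZ^2 \oplus \ZZ$ define
$$p=(0,0,1), \qquad v_j=(u_j,h_j), \qquad
w_j=v_j-v_{j+1}-p=(u_{j-1},h_j-h_{j+1}-1) \, .$$
Both $(v_j,v_{j+1},p)$ and $(w_j,v_{j+1},p)$ are bases of $N$. From
$v_{j-1}+v_{j+1}=v_j+c_jp$ we get
\begin{equation}\label{rel}
\begin{gathered}
v_{j-1}=v_j-v_{j+1}+c_jp, \qquad w_{j-1}=-v_{j+1}+(c_j-1)p, \\
w_{j+1}=v_j-(c_{j+1}+1)p \, .
\end{gathered}
\end{equation}

\begin{lemma}\label{complete}
The $24$ cones
$$\langle p,v_j,v_{j+1}\rangle, \quad \langle v_j,v_{j+1},w_j\rangle,
\quad \langle v_j,w_{j-1},w_j\rangle, \quad
\langle -p,w_{j-1},w_j\rangle$$
are the maximal cones of a complete simplicial fan. The cone
$\langle v_j,w_{j-1},w_j\rangle$ has multiplicity $c_j$ and the
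others are smooth.
\end{lemma}

\begin{proof}
Consider the abstract simplicial complex with these $24$ triangles.
The link of $v_j$ is the pentagon $v_{j+1},p,v_{j-1},w_{j-1},w_j$. By
\eqref{rel} its image in $N/\ZZ v_j$, in the basis $(v_{j+1},p)$, is
$$(1,0),\ (0,1),\ (-1,c_j),\ (-1,c_j-1),\ (-1,-1) \, .$$
The link of $w_j$ is the pentagon $v_{j+1},v_j,w_{j-1},-p,w_{j+1}$.
Its image in $N/\ZZ w_j$, in the basis $(v_{j+1},p)$, is
$$(1,0),\ (1,1),\ (-1,c_j-1),\ (0,-1),\ (1,-c_{j+1}) \, .$$
The links of $p$ and $-p$ are hexagons with image $u_0,\dots,u_5$ in
$N/\ZZ p$. In each case consecutive vectors have positive determinant
and the sequence goes once around the origin. The determinants give
the stated multiplicities.

Thus the complex is a closed connected surface and its radial
projection to the unit sphere in $N_\RR$ is a local homeomorphism.
The projection is then a covering of $S^2$, hence a homeomorphism.
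\end{proof}

If $c_j=2$ set $r_j=v_j-v_{j+1}$. By \eqref{rel} we have
$2r_j=v_j+w_{j-1}+w_j$, so $r_j$ subdivides
$\langle v_j,w_{j-1},w_j\rangle$ into three smooth cones.

\begin{definition}\label{fans}
For $b \in \{6,8\}$ let $X(b)$ be the smooth complete toric threefold
given by the fan of Lemma \ref{complete}, star subdivided at $r_0$
and $r_3$ when $b=8$. Write $D_\rho$ for the invariant divisor of a
ray $\rho$ and set
$$D_j=D_{v_j}, \qquad D=\sum_j D_j, \qquad C_j=D_j \cap D_{j+1},
\qquad P=D_p \, .$$
Let $B$ be the sum of the invariant prime divisors that are not
components of $D$.
\end{definition}

The fan of $X(6)$ has $14$ rays and that of $X(8)$ has $16$. From now
on $X$ denotes one of these two varieties. The surface $P$ is the del
Pezzo surface of degree $6$, and $D \cap P$ is its toric boundary.
The divisor $D$ has no triple points and its singular locus is the
disjoint union of the six curves $C_j \simeq \PP^1$.

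\subsection{The cycle of surfaces}

By the proof of Lemma \ref{complete} the invariant curves
$D_j \cap D_\rho$ on the toric surface $D_j$ are, in cyclic order, as
follows. The column $r_j$ is present only if $c_j=2$.
\begin{equation}\label{table}
\begin{array}{c|cccccc}
\rho & v_{j+1} & p & v_{j-1} & w_{j-1} & r_j & w_j \\ \hline
\text{ray in } N/\ZZ v_j & (1,0) & (0,1) & (-1,c_j) & (-1,c_j-1)
 & (-1,0) & (-1,-1) \\
\text{self-intersection} & 1 & -c_j & -1 & -2 & -2 & 0
\end{array}
\end{equation}
In particular $C_j$ has self-intersection $1$ on $D_j$ and $-1$ on
$D_{j+1}$.

\begin{lemma}\label{acyclic}
The line bundles $\CO_{C_j}(D)$ are trivial and $H^i(D,\CO_D(D))=0$
for all $i$. In particular $h^0(X,\CO_X(D))=1$ and
$H^i(X,\CO_X(D))=0$ for $i>0$.
\end{lemma}

\begin{proof}
Let $m$ be the character with values $-1,-1,0$ on $v_j,v_{j+1},p$. By
\eqref{rel} it has value $1$ on $w_{j-1}$ and vanishes on $v_{j-1}$,
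$r_j$ and $w_j$. Restricting $D+\divisor \chi^m$ to $D_j$ gives
$$\CO_{D_j}(D) \simeq \CO_{D_j}(C_{j-1}+Q), \qquad
Q=D_j \cap D_{w_{j-1}} \, .$$
Contracting the $(-1)$-curve $C_{j-1}$ turns $Q$ into a $(-1)$-curve
whose total transform is $C_{j-1}+Q$. Thus $\CO_{D_j}(D)$ is trivial
on $C_{j-1}$, has no higher cohomology, and has a one-dimensional
space of sections. A non-zero section vanishes identically on
$C_{j-1}$. It vanishes nowhere on $C_j$, since $C_j$ is disjoint from
$C_{j-1} \cup Q$.

It follows that in the exact sequence
$$0 \to \CO_D(D) \to \bigoplus_j \CO_{D_j}(D) \to
\bigoplus_j \CO_{C_j}(D) \to 0$$
the last two sheaves have no higher cohomology and the map between
them is an isomorphism on $H^0$. This proves the vanishing for
$\CO_D(D)$. The last statement follows from
$0 \to \CO_X \to \CO_X(D) \to \CO_D(D) \to 0$.
\end{proof}

By Lemma \ref{acyclic} and \eqref{pic}, the divisor $D$ extends
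uniquely to a relative Cartier divisor $\cD$ in any small deformation
of $X$, and $D_t$ is the only member of its linear system. Since
$H^1(\CO_X)=H^2(\CO_X)=0$, it also extends uniquely to any
infinitesimal deformation.

\section{Deformations of the pair $(X,B)$}

\subsection{First order deformations} \label{firstsec}

Let $\xi \in H^1(X,\Theta_X(-\log B))$ be given by a cocycle
$\theta_{\alpha\beta}$ on the invariant affine charts $U_\alpha$. The
corresponding deformation over $k[s]/(s^2)$ is obtained by gluing the
trivial deformations of the $U_\alpha$ with
$1+s\theta_{\alpha\beta}$. In it $\cD$ has local equations
\begin{equation}\label{localeq}
f_\alpha+sg_\alpha \, ,
\end{equation}
where $f_\alpha$ is the monomial defining $D$. The sections
$g_\alpha/f_\alpha$ of $\CO_D(D)$ differ on overlaps by
$\pm\theta_{\alpha\beta}(f_\alpha)/f_\alpha$. Near $C_j$ we have
$f_\alpha=xy$ and $\theta_{\alpha\beta}(xy) \in (x,y)$. Therefore the
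restrictions of the $g_\alpha/f_\alpha$ to $C_j$ glue to a section
$$\tau_j(\xi) \in H^0(C_j,\CO_{C_j}(D)) \simeq k \, .$$
Since $\CO_{C_j}(D)$ is trivial, $\tau_j(\xi) \ne 0$ means that the
functions $g_\alpha$ vanish nowhere on $C_j$.

\begin{lemma}\label{tangent}
We have $H^2(X,\Theta_X(-\log B))=0$, and
$$(\tau_0,\dots,\tau_5) \colon H^1(X,\Theta_X(-\log B)) \to k^6$$
is an isomorphism.
\end{lemma}

\begin{proof}
Set $\CN=\bigoplus_j \CO_{D_j}(D_j)$. There are exact sequences
\begin{gather*}
0 \to \Theta_X(-\log(B+D)) \to \Theta_X(-\log B) \to \CN \to 0 \, ,\\
0 \to \CN \to \CO_D(D) \to \bigoplus_j \CO_{C_j}(D) \to 0 \, ,
\end{gather*}
and the composition $\Theta_X(-\log B) \to \CO_D(D)$ is
$\theta \mapsto \theta(f_\alpha)/f_\alpha$. Since $B+D$ is the toric
boundary, $\Theta_X(-\log(B+D)) \simeq \CO_X^3$ has no higher
cohomology. Together with Lemma \ref{acyclic} this gives
$$H^i(X,\Theta_X(-\log B)) \simeq H^i(X,\CN) \simeq
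\bigoplus_j H^{i-1}(C_j,\CO_{C_j}(D))$$
for $i \ge 1$. The right hand side vanishes for $i=2$. For $i=1$ note
that the $g_\alpha/f_\alpha$ are local liftings of $(\tau_j(\xi))_j$
to $\CO_D(D)$, and that their differences are the images of
$\pm\theta_{\alpha\beta}$. Thus the isomorphism is
$(\tau_0,\dots,\tau_5)$ up to sign.
\end{proof}

\subsection{Smoothing the cycle}

By Lemma \ref{tangent} and Theorem \ref{kuranishi} there is a
logarithmic deformation $(\CX,\CB) \to \Delta$ over a ball of
dimension $6$ such that the $\tau_j$ are coordinates on $T_0\Delta$.
We fix this family for the rest of the paper.

\begin{proposition}\label{smoothing}
For $t$ outside a proper closed analytic subset of $\Delta$, the
surface $Y=D_t$ is smooth and satisfies the assumptions of Lemma
\ref{inoue}, with $E=Y \cap P_t$ and with $b$ as in \eqref{cases}.
\end{proposition}

\begin{proof}
Let $\Xi \subseteq \cD$ be the closed analytic set of points where
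the fibre of $\cD$ is singular or is not transversal to the strata of
the fibre of $\CB$. It meets the central fibre in $\bigcup C_j$ and
its image in $\Delta$ is analytic. To see that this image is proper,
restrict the family to a disc with coordinate $s$ whose tangent
vector has all $\tau_j \ne 0$.

The curve $C_j$ is covered by two invariant charts with coordinates
$x,y,z$ in which $D=\{xy=0\}$ and $B=\{z=0\}$. Near a point of $C_j$
we extend these coordinates to the family, compatibly with
\eqref{localeq} and so that $\CB=\{z=0\}$. Then $\cD$ has equation
$f=xy+sg$ with $g$ a unit. The equations
$$f=0, \qquad \frac{\partial f}{\partial x}
=y+s\frac{\partial g}{\partial x}=0, \qquad
\frac{\partial f}{\partial y}=x+s\frac{\partial g}{\partial y}=0$$
imply
$$s\left(g+s\frac{\partial g}{\partial x}
\frac{\partial g}{\partial y}\right)=0$$
and hence $s=0$. Thus for small $s \ne 0$ the surface $D_s$ is smooth
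and transversal to $\{z=0\}$ near this point. By properness $\Xi$
does not meet the fibres over small $s \ne 0$.

Now let $t$ be outside the image of $\Xi$. We have $h^0(\CO_D)=1$ and
$\chi(\CO_D)=6-6=0$, so $Y$ is connected with $\chi(\CO_Y)=0$. Since
$K_X+B+D \sim 0$, adjunction and \eqref{pic} give
$-K_Y \sim B_t \cap Y$.

For each component $D_\rho$ of $B$ the smooth curve
$D_{\rho,t} \cap Y$ is a flat deformation of $D_\rho \cap D$. The
latter is a cycle for $\rho=p$, a union of two copies of $\PP^1$
meeting in one point for $\rho=w_j$, a single $\PP^1$ for $\rho=r_j$,
and empty for $\rho=-p$. We get an elliptic curve $E$ from $p$, and
$b$ smooth rational curves from the $w_j$ and $r_j$.

The intersection numbers of these curves on $Y$ are
$D \cdot D_\rho \cdot D_{\rho'}
=\sum_j D_j \cdot D_\rho \cdot D_{\rho'}$, and we read them off
\eqref{table}. The curve $E$ meets none of the others and
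$E^2=-\sum c_j=-b$. The curve of $w_j$ has self-intersection $-2$,
with contributions $0$ from $D_j$ and $-2$ from $D_{j+1}$. The curve
of $r_j$ also has self-intersection $-2$. The curves of $w_{j-1}$ and
$w_j$ meet once if $c_j=1$ and are joined by the curve of $r_j$ if
$c_j=2$. There are no other intersections, so the rational curves
form a cycle.
\end{proof}

In particular, for such $t$ the threefold $X_t$ contains a surface
with $b_1=1$ and is not bimeromorphic to a K\"ahler manifold.

\section{Meromorphic functions}

\subsection{Algebraic dimension zero}

The del Pezzo surface $P$ is rigid, so we may identify the family of
the $P_t$ with $P \times \Delta$. The curves $E_t=D_t \cap P_t$ are
then anticanonical divisors on $P$.

\begin{lemma}\label{general}
For very general $t \in \Delta$ the curve $E_t$ is smooth and the
restriction map $\Pic P \to \Pic E_t$ is injective.
\end{lemma}

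\begin{proof}
Consider the map $\Delta \to |-K_P| \simeq \PP^6$ given by
$t \mapsto E_t$. If $\xi \in T_0\Delta$ is non-zero then some
$\tau_j(\xi) \ne 0$. By \eqref{localeq} the derivative along $\xi$ of
the equation of $E_t$ does not vanish at the node $C_j \cap P$ of
$E_0$, so it is not a multiple of the equation of $E_0$. The
differential at $0$ is therefore injective, and the map is a local
isomorphism.

Let $L \in \Pic P$ be non-trivial. The smooth members of $|-K_P|$ on
which $L$ is trivial form a Zariski closed subset of the set of all
smooth members. As $\Pic P$ is countable, it is enough to find one
smooth member $E$ for which $\Pic P \to \Pic E$ is injective. Take a
smooth plane cubic and three points on it whose classes, together
with the hyperplane class, are linearly independent over $\ZZ$. The
points are distinct and not collinear. Blowing them up gives $P$, and
the strict transform of the cubic is as required.
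\end{proof}

Our main result is the following.

\begin{theorem}\label{zero}
Let $X=X(8)$ and let $t \in \Delta$ be very general. Then
\begin{enumerate}
\item every meromorphic function on $X_t$ is constant
\item the only irreducible surfaces in $X_t$ are $D_t$ and the ten
components of $B_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $t$ as in Proposition \ref{smoothing} and Lemma \ref{general},
and set $Y=D_t$ and $E=E_t$. Let $\sigma$ be a non-zero meromorphic
section of a line bundle $L$ on $X_t$ and let $\mu \in \ZZ$ be its
order along $Y$. Then $\sigma$ induces a non-zero meromorphic section
of $L(-\mu D)|_Y$. Let $\lambda$ be the order of this section along
$E$. By Lemma \ref{inoue} the other components of its divisor are
disjoint from $E$. Since $\CO_Y(E)=\CO(P)|_Y$, the line bundle
$L(-\mu D-\lambda P)$ is trivial on $E$. By Lemma \ref{general}
\begin{equation}\label{onP}
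L(-\mu D-\lambda P)|_P \simeq \CO_P \, .
\end{equation}

Assume first that $L$ is trivial. The curve $\ell_j=P \cap D_j$ has
$D \cdot \ell_j=-K_P \cdot \ell_j=1$, and $P \cdot \ell_j=-c_j$ by
\eqref{table}. Thus \eqref{onP} gives $\mu=\lambda c_j$ for all $j$.
The $c_j$ take both values $1$ and $2$, so $\mu=0$. In other words
every non-zero meromorphic function $\varphi$ on $X_t$ has order $0$
along $Y$. Its restriction to $Y$ is a constant $c$ by Lemma
\ref{inoue}. The function $\varphi-c$ vanishes along $Y$ and must
therefore be zero. This proves (i).

Removing from $X$ the components of $B$ other than $P$ leaves the
toric variety with maximal cones $\langle p,v_j,v_{j+1}\rangle$. This
is the total space of a line bundle on $P$, so these components
generate the kernel of $\Pic X \to \Pic P$. By \eqref{onP} every
divisor on $X_t$ is then linearly equivalent to an integral
combination of $D_t$ and the components of $B_t$. By (i) linearly
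equivalent divisors are equal, which proves (ii).
\end{proof}

\begin{remark}
The Cox ring of $X(8)$ is a polynomial ring in $16$ variables, graded
by $\Pic X \simeq \ZZ^{13}$. The theorem says that the Cox ring of
$X_t$, graded by the same group, is a polynomial ring in only $11$
variables.
\end{remark}

\subsection{Algebraic dimensions one and two}

Let now $X=X(6)$ and set $D'=\sum_j D_{w_j}$ and $P'=D_{-p}$. The
last coordinate of $N$ is $1$ on $p$ and the $v_j$, and $-1$ on $-p$
and the $w_j$. Thus if $F=D+P$ we have
\begin{equation}\label{pencil}
F \sim D'+P', \qquad -K_X \sim 2F \, .
\end{equation}

\begin{proposition}\label{one}
If $X=X(6)$ and $t \in \Delta$ is as in Proposition \ref{smoothing}
then $a(X_t)=1$.
\end{proposition}

\begin{proof}
By \eqref{pic} and \eqref{pencil} the distinct divisors $D_t+P_t$ and
$D'_t+P'_t$ are linearly equivalent, so $a(X_t) \ge 1$. The opposite
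inequality follows from $a(D_t)=0$ and \eqref{ueno}.
\end{proof}

To get algebraic dimension two we smooth both $D$ and $D'$.

\begin{proposition}\label{two}
There is a deformation of $X(6)$ over a disc such that every
non-central fibre has algebraic dimension $2$ and contains a smooth
surface with $b_1=1$.
\end{proposition}

\begin{proof}
The involution of $N$ given by $(u_j,z) \mapsto (u_{-j},-z)$
exchanges $v_j$ and $w_{1-j}$ and preserves the fan. It exchanges $D$
with $D'$ and $P$ with $P'$, so Lemma \ref{acyclic} holds for $D'$ as
well. Apply the proof of Lemma \ref{tangent} to $D$ and $D'$
simultaneously. We find that $H^2(X,\Theta_X(-\log(P+P')))=0$ and
that $H^1(X,\Theta_X(-\log(P+P')))$ has twelve coordinates $\tau_j$,
$\tau'_j$, one for each double curve of $D$ and of $D'$. Let
$\Delta'$ be the $12$-dimensional ball given by Theorem
\ref{kuranishi}. Over it we have the divisors $\cD$ and $\cD'$.

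The set of $t \in \Delta'$ for which $D_t$ is smooth is the
complement of an analytic subset, so it is connected. The family over
$\Delta$ is induced from the family over $\Delta'$. By Proposition
\ref{smoothing} and Lemma \ref{inoue} we conclude that
\begin{equation}\label{odd}
b_1(D_t)=1 \quad \text{whenever $D_t$ is smooth.}
\end{equation}

Next consider the flat family of curves $\mathcal{Z}=\cD \cap \cD'$.
Its central fibre $Z_0$ is a cycle of twelve curves, with one node on
each double curve of $D$ and of $D'$. The miniversal deformation of
such a cycle is obtained from twelve copies of $\PP^1$, with
coordinates $z_i$ for $i \in \ZZ/12$, by replacing the node
$\{z_i=0,\ z_{i+1}=\infty\}$ with $z_i z_{i+1}^{-1}=t_i$. Inducing
$\mathcal{Z}$ from it makes $t_1,\dots,t_{12}$ into functions on
$\Delta'$. By \eqref{localeq} their differentials at $0$ are, in some
order, non-zero multiples of the $\tau_j$ and $\tau'_j$. We may
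therefore use them as coordinates on $\Delta'$. If all $t_i \ne 0$
then
$$Z_t=\CC^\ast/q^{\ZZ}, \qquad q=t_1 \cdots t_{12} \, ,$$
where the coordinate on $\CC^\ast$ is $z_1=t_1 \cdots t_{i-1}z_i$.

Let $\nu=\CO(F)|_{\mathcal{Z}}$. The surface $P$ is disjoint from
$Z_0$. By \eqref{table} and the formula for $\CO_{D_j}(D)$ in the
proof of Lemma \ref{acyclic}, the bundle $\nu$ has degree $-1$ on
$D_j \cap D_{w_{j-1}}$ and degree $1$ on $D_j \cap D_{w_j}$. We
number the components so that the degree on the $i$-th is $(-1)^i$.
The map
$\gamma \mapsto \CO(\{z_{12}=\gamma\}-\{z_{12}=1\})$ is an
isomorphism from $\CC^\ast$ to the group of line bundles of
multidegree zero on $Z_0$, and the same formula gives versal
deformations of these line bundles over $\Delta'$. Hence there is a
nowhere vanishing holomorphic function $\gamma$ on $\Delta'$ with
$$\nu \simeq \CO_{\mathcal{Z}}\Big(\{z_{12}=\gamma(t)\}
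+\sum_{i=1}^{11}(-1)^i\{z_i=1\}\Big) \, .$$
By Abel's theorem $\nu_t$ corresponds to the point
$\gamma(t)\,t_1t_3 \cdots t_{11}$ of $\CC^\ast/q^{\ZZ}$.

By the implicit function theorem the equations
$$t_1=\dots=t_{11}=s, \qquad t_{12}=\gamma(t)^2 s$$
define a disc through $0$ in $\Delta'$ with coordinate $s$. All
$\tau_j$ and $\tau'_j$ are non-zero on its tangent vector. Let
$t \ne 0$ be a point of this disc close to $0$. The local computation
in the proof of Proposition \ref{smoothing} shows that $D_t$ is
smooth. It is not algebraic by \eqref{odd}, so $a(X_t) \le 2$ by
\eqref{ueno}. Moreover $(\gamma(t)s^6)^2=q$, so $\nu_t$ has order
exactly $2$.

The pencil spanned by $D_t+P_t$ and $D'_t+P'_t$ has the smooth curve
$Z_t$ as base scheme. Blowing up $Z_t$ gives a morphism
$\psi \colon \widetilde{X}_t \to \PP^1$ whose fibres are the members
of the pencil. Since $D_t+P_t$ is reduced and connected,
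$H^1(X_t,\CO(-F))=0$. By Serre duality and \eqref{pencil} also
$H^2(X_t,\CO(-F))=0$. Thus a general member $\Phi$ is a smooth
connected surface with $H^1(\Phi,\CO_\Phi)=0$. Now $\nu_t$ has no
cohomology and $\nu_t^2$ is trivial, so the sequences
$$0 \to \CO_\Phi((i-1)F) \to \CO_\Phi(iF) \to \nu_t^{i} \to 0
\qquad (i=1,2)$$
give $h^0(\Phi,\CO_\Phi(2F))=2$. The direct image under $\psi$ of the
pull-back of $\CO(2F)$ has therefore rank $2$. After twisting by an
ample line bundle on $\PP^1$ it has two generically independent
sections. Their ratio is a meromorphic function that is not constant
on the general fibre of $\psi$, so $a(X_t) \ge 2$.
\end{proof}

\subsection{Results in all dimensions}

\begin{theorem}\label{all}
Let $n \ge 3$ and $0 \le a \le n$. There is a smooth complete toric
variety $W$ of dimension $n$ and a deformation of $W$ over a ball
such that $a(W_t)=a$ for a set of $t \ne 0$ accumulating at $0$. If
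$a<n$ these $W_t$ are not bimeromorphic to K\"ahler manifolds.
\end{theorem}

\begin{proof}
We begin with $a=0$. Let $X=X(8)$ and let $t$ be as in Theorem
\ref{zero}. The eleven surfaces in $X_t$ generate a subgroup
$\Lambda$ of $\Pic X \simeq \ZZ^{13}$ which does not depend on $t$.
Choose line bundles $L_1,L_2$ on $X$ that are linearly independent
modulo $\Lambda$. For $r \in \{0,1,2\}$ the projective bundle
$$W=\PP(\CO_X \oplus L_1 \oplus \dots \oplus L_r)$$
is a smooth complete toric variety of dimension $3+r$, and by
\eqref{pic} it deforms along with $X$. The space of sections of any
line bundle on $W_t$ is a direct sum of spaces
$$H^0(X_t,L \otimes L_1^{i_1} \otimes \dots \otimes L_r^{i_r})$$
with a fixed $L$ and distinct $(i_1,\dots,i_r)$. At most one of these
line bundles lies in $\Lambda$. By Theorem \ref{zero} the sum has
dimension at most $1$, so $a(W_t)=0$. This settles $n=3,4,5$, and
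products with copies of $X$ give all $n \ge 3$.

For $a \le n-3$ take the product of $\PP^a$ with such an example of
dimension $n-a$. For $a=n-2$ and $a=n-1$ take
$X(6) \times \PP^{n-3}$ and use Propositions \ref{one} and \ref{two}.
In all these cases $W_t$ contains a smooth surface with $b_1=1$, so
it is not bimeromorphic to a K\"ahler manifold by Section
\ref{algdim}. For $a=n$ take a trivial family.
\end{proof}

\section{Applications to algebraic deformation theory}

\subsection{Formal deformations} \label{formalsec}

The varieties $X(b)$ are defined over $\ZZ$, and the failure of
algebraicity does not depend on the complex topology.

\begin{theorem}\label{formal}
Let $R$ be a complete discrete valuation ring with residue field $k$
and let $X$ be $X(6)$ or $X(8)$ over $k$. There is a smooth proper
formal scheme over $R$ with special fibre $X$ that is not the
completion of any proper algebraic space over $R$.
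\end{theorem}

\begin{proof}
Let $s$ be a uniformizer. Choose a cocycle $\theta_{\alpha\beta}$
whose class has all $\tau_j \ne 0$, and reglue the invariant charts
of the toric scheme over $R/(s^2)$ with $1+s\theta_{\alpha\beta}$.
The computation in Section \ref{firstsec} applies unchanged, so $D$
lifts with local equations $xy+sg$ along the $C_j$, where $g$ is a
unit. By Lemma \ref{tangent} this lifting of $(X,B)$ extends to a
formal logarithmic deformation over $R$.

Suppose the resulting formal scheme is the completion of a proper
algebraic space $\CX_R$, which is then smooth over $R$. By the
existence theorem for coherent sheaves (\cite[Chapter V]{Knu}) the
formal liftings of $D$ and of the components of $B$ come from
relative divisors on $\CX_R$. Since $H^1(X,\CO_X)=0$, their sum is
anticanonical. We repeat the proof of Proposition \ref{smoothing}
with \'etale local coordinates. It shows that the geometric generic
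fibre $Y$ of the lifting of $D$ is smooth and connected, has
$\chi(\CO_Y)=0$, and has an effective anticanonical divisor
containing a cycle of curves. A smooth proper algebraic space of
dimension $2$ is a projective surface (\cite[Chapter V]{Knu}). This
contradicts Lemma \ref{nocycle}.
\end{proof}

\subsection{Comparison morphisms}

We recall what we need about a $G$-quadruple $(X,Z,S,J)$ from
\cite[Definition 3.2]{CK}. A linearly reductive group $G$ acts on a
finitely generated $\CC$-algebra $S$, and there is a good quotient
$$\pi \colon X'=\Spec S \setminus V(J) \to X \, .$$
Over the complement $U$ of the proper closed subset $Z$, the map
$\pi$ is a geometric quotient and is smooth of relative dimension
$\dim G$. An invariant deformation of $S$ carries a $G$-action
(\cite{Rim}). Restricting it to $X'$ and taking the quotient defines
the comparison morphism $\Def_S^G \to \Def_X$.

If $X$ is a smooth projective toric variety of positive dimension,
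this morphism is an isomorphism when $S$ is the coordinate ring of a
projectively normal embedding (\cite[Corollary 6.2]{CK}). Without
projectivity there may be no suitable choice of $S$ at all.

\begin{theorem}\label{nocomparison}
Let $X=X(8)$. There is no linearly reductive group $G$ and no
$G$-quadruple $(X,Z,S,J)$ for which $\Def_S^G \to \Def_X$ is smooth.
\end{theorem}

\begin{proof}
Let $A$ be the completion of $\CO_{\Delta,0}$ and set
$A_i=A/\mathfrak{m}^{i+1}$. By GAGA the completion of
$\kappa \colon \CX \to \Delta$ along $X$ is a formal scheme $\FX$
over $A$. Every line bundle on $\FX$ is the completion of a line
bundle $\CL$ on $\CX$, because $H^1(X,\CO_X)=0$. By Grauert's
comparison theorem (\cite[Chapter III]{BS}) its module of sections is
the completion of $(\kappa_\ast \CL)_0$. Theorem \ref{zero} therefore
gives
\begin{equation}\label{rankone}
\operatorname{rank}_A H^0(\FX,\CL) \le 1 \quad
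\text{for every line bundle $\CL$ on $\FX$.}
\end{equation}

Let $(X,Z,S,J)$ be a $G$-quadruple and let $\bar{S}$ be the image of
$S$ in the ring of functions on $\pi^{-1}(U)$. It has Krull dimension
$\dim G+3$. We claim that some irreducible representation $M$ occurs
in $\bar{S}$ with multiplicity greater than $\dim M$. Let
$V \subseteq \bar{S}$ be a finite dimensional $G$-stable subspace
that contains $1$ and generates $\bar{S}$. Let
$V_G \subseteq \CC[G]$ be its space of matrix coefficients. Write
$V^d$ and $V_G^d$ for the spans of products of $d$ elements. Any
irreducible $M$ occurring in $V^d$ occurs in $V^{\otimes d}$, so
$V_G^d$ contains its $(\dim M)^2$ independent matrix coefficients. If
the claim were false we would get
$\dim V^d \le \dim V_G^d=O(d^{\dim G})$, contradicting the dimension
of $\bar{S}$.

Choose $e_1,\dots,e_m \in (S \otimes M^\ast)^G$, with $m>\dim M$,
which are linearly independent in $\bar{S} \otimes M^\ast$. They are
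sections of the coherent sheaf
$\CF_0=(\pi_\ast \CO_{X'} \otimes M^\ast)^G$. Since $\pi$ is smooth
over $U$, they remain linearly independent over $\CC$ at the generic
point $\eta$ of $X$. The fibres of $\pi$ over $U$ are reduced orbits,
so $\CF_0$ has generic rank at most $\dim M$.

Assume that $\Def_S^G \to \Def_X$ is smooth. Then there is a
compatible system of equivariant deformations $S_i$ of $S$ over $A_i$
whose quotients are isomorphic to $\FX \otimes A_i$. We may choose
these isomorphisms compatibly, since at each level they form a torsor
under an algebraic group and descending chains of closed subgroups
stabilize. The corresponding sheaves of covariants are flat over the
$A_i$ and define a coherent sheaf $\CF$ on $\FX$ lifting $\CF_0$. By
flatness $\CF_\eta$ is free, of rank at most $\dim M$. Because $G$ is
linearly reductive the $e_l$ lift to global sections of $\CF$. The
liftings are linearly independent over $A$ in $\CF_\eta$, as one sees
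by taking the lowest order terms of a relation.

Let $K$ be the fraction field of $\CO_{\FX,\eta}$. Since $m>\dim M$,
there is an $r$ such that $e_1,\dots,e_r$ are independent over $K$
and $e_1,\dots,e_{r+1}$ are dependent. Let
$\mathcal{G} \subseteq \CF$ be the subsheaf generated by
$e_1,\dots,e_{r+1}$. The non-empty affine open subsets of $\FX$ are
formal spectra of regular domains, so the reflexive rank one sheaf
$\CL=(\bigwedge^r \mathcal{G})^{\vee\vee}$ is a line bundle. Its
sections
$$\delta_l=e_1 \wedge \dots \wedge \widehat{e_l} \wedge \dots
\wedge e_{r+1}$$
satisfy $\delta_{r+1} \ne 0$ and
$\sum_l (-1)^l(\delta_l/\delta_{r+1})\,e_l=0$ over $K$. By
\eqref{rankone} the coefficients lie in the fraction field of $A$.
Clearing denominators gives a non-trivial relation over $A$ in
$\CF_\eta$, which is a contradiction.
\end{proof}

\end{document}
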